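# A short proof of the homeomorphism classification for almost maximal symmetry rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Rong proved that a closed simply connected $n$-manifold ($n\ge 8$) of positive sectional curvature and symmetry rank at least $[\frac{n-1}2]$ is homeomorphic to $S^n$, $\mathbb CP^{n/2}$ or $\mathbb HP^2$. We give a short proof. It does not use Wilking's homotopy classification, the homeomorphism type of the orbit space, or an unknotting theorem. The main new point is that the surgery normal invariant of a suitable equivariant map to $\mathbb CP^m$ can be read off at the fixed points.

## 0. Introduction

Positively curved manifolds with large torus symmetry are very rigid. By Grove–Searle ([GS]), a torus acting effectively and isometrically on a closed positively curved $n$-manifold has rank at most $[\frac{n+1}2]$, and equality leads to a diffeomorphism classification. Wilking ([Wi]) determined the homotopy type of the simply connected ones for $n\ge10$ and rank at least $\frac n4+1$. Continuing [Ro], Fang and Rong ([FR]) determined the homeomorphism type when the rank is one below the maximum. The purpose of this paper is to give a simpler proof of their theorem.

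**Theorem A (Almost maximal rank, [FR]).** *Let $M$ be a closed simply connected $n$-manifold of positive sectional curvature, $n\ge8$. If a torus $T$ of rank $[\frac{n-1}2]$ acts effectively and isometrically on $M$, then $M$ is homeomorphic to $S^n$, $\mathbb CP^{n/2}$ or $\mathbb HP^2$.*

This is Corollary C of [FR], and the cases $n=8,9$ are their Theorem A. For even $n\ge10$ it shows that $M$ is homeomorphic to $\mathbb CP^{n/2}$ exactly when $\chi(M)\neq2$, which is their Theorem B. Their separate result in dimensions $6$ and $7$ is not considered here.

The proof in [FR] is the only one we know of (cf. the survey [Se]). It starts from Wilking's classification and Rong's count of fixed points, and shows that, in the main case, the orbit space is a topological sphere. It then spans a disk in this sphere by Stallings' unknotting theorem, and identifies the preimage of the disk as a projective hyperplane. Sullivan's classification of homotopy projective spaces ([Su]) finishes the argument. Dimensions $8$ and $9$ are treated separately.

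We keep from this only the underlying simply connected surgery theory. The construction of a hyperplane is replaced by the following statement, in which curvature plays no role.

**Theorem B.** *Let a torus $T$ act linearly on $P=\mathbb CP^m$, $m\ge3$, with weights $a_0,\dots,a_m$ that are pairwise distinct modulo $2$. Let $f:M\to P$ be a smooth equivariant map from a closed $T$-manifold, and assume that $f$ is an ordinary homotopy equivalence. If each fixed point of $P$ is a regular value with exactly one preimage, then $f$ is homotopic to a homeomorphism.*

Let us outline the proof of Theorem A. After an easy special case, the largest fixed point components of subgroups of $T$, which we call *facets*, have codimension $4$. Each is a sphere or a complex projective space. There are two cases.

**(0.1)** *Some facet is a sphere.* Remove from $M$ a point or, in one situation, a facet $S^4$. The reduced homology of what remains lies in degrees $3,4,5$. This range is too short for a torus of rank at least $3$, so the homology vanishes. We obtain $S^n$ or $\mathbb HP^2$, in all dimensions at once.

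**(0.2)** *All facets are projective spaces.* Generic invariant sections of line bundles give a map $M\to\mathbb CP^m$ to which Theorem B applies.

Several ideas come from earlier work. From [FR] we take the reduction in Section 2, the study of the singular set, the idea of deleting a part of it, and the recognition of $\mathbb HP^2$ from a complex normal bundle. The local model in Section 3 is known ([FR], [AM]), and our counting of edges resembles that of Goertsches–Wiemeler ([GW]). Lemma 1.3 is a relative form of a classical estimate for free torus actions (cf. [AP]); the same spectral sequence is used in [KW]. Computing Pontrjagin classes from fixed point data goes back to Petrie ([Pe]; see also [DW], [GW]). Theorem B extends this idea to the whole normal invariant, including its mod $2$ part. We have not found Theorem B or Lemma 5.3 in the literature.

Section 1 contains the tools. Section 2 disposes of fixed point sets of codimension $2$, and Section 3 describes the facets. Sections 4 and 5 carry out (0.1) and (0.2). Theorem B is proved in Section 6.

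## 1. Preliminaries

Manifolds and actions are smooth, and (co)homology is integral unless stated otherwise. *Acyclic* means having the homology of a point. We write $X^H$ for the fixed point set of $H$. An inclusion $N\hookrightarrow M$ is *$k$-connected* if $\pi_i(M,N)=0$ for $i\le k$.

### a. Homeomorphism types

**Theorem 1.1 (Smale, see [Mi]).** *Let $n\ge6$. A closed simply connected homology $n$-sphere is homeomorphic to $S^n$. A compact contractible $n$-manifold with simply connected boundary is a disk.*

A homotopy equivalence $f:X'\to X$ of closed manifolds has a *normal invariant* $\eta(f)\in[X,G/Top]$, which is trivial if $f$ is a diffeomorphism. We use three standard facts.

**Theorem 1.2 ([Su], [Wa], [KS], [MM]).**

*(1.2.1) $G/Top$ is connected. Its homotopy groups are $0$ in odd degrees, and $\mathbb Z$ or $\mathbb Z_2$ in positive even degrees.*

*(1.2.2) If $f$ is transverse to a closed submanifold $Y\subset X$ and restricts to a homotopy equivalence $f_Y:f^{-1}(Y)\to Y$, then $\eta(f)|_Y=\eta(f_Y)$.*

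*(1.2.3) If $X$ is simply connected of dimension at least $5$ and $\eta(f)$ is trivial, then $f$ is homotopic to a homeomorphism.*

### b. Torus actions

A torus action on a closed manifold $M$ has finitely many isotropy groups, and $\chi(M)=\chi(M^T)$ ([Br]). If $M$ is simply connected, the action lifts to every complex line bundle ([HY]). Any manifold with a torus action is a finite-dimensional equivariant CW complex ([Il]).

**Lemma 1.3.** *Let a torus $K$ of rank $r\ge3$ act on a manifold $X$ with finitely many isotropy groups. Assume that $X^H$ is acyclic for every closed subgroup $H\ne1$, and that $\tilde H_i(X)=0$ for $i\ne3,4,5$. Then $X$ is acyclic.*

*Proof.* The sets $X^H$, $H\neq1$, form a finite family of acyclic subcomplexes that is closed under intersection. By Mayer–Vietoris their union $S$ is acyclic. The space $X$ is obtained from $S$ by attaching free cells $K\times D^s$. The skeletal filtration gives a spectral sequence
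$$E^2_{s,t}=H_s(X/K,S/K)\otimes H_t(K)\ \Longrightarrow\ H_{s+t}(X,S)=\tilde H_{s+t}(X),$$
with untwisted coefficients because $K$ is connected.

Suppose that $H_*(X/K,S/K)\ne0$, and let $a\le b$ be its lowest and highest nonzero degrees. No nonzero differential enters or leaves the corners $E_{a,0}$ and $E_{b,r}$. Hence $\tilde H_a(X)$ and $\tilde H_{b+r}(X)$ are both nonzero. This is impossible, since $b+r-a\ge3$. So $E^2=0$. ∎

### c. Positive curvature

In the next three theorems $M$ is a closed $n$-manifold of positive sectional curvature, and actions are effective and isometric.

**Theorem 1.4 (Berger, Sugahara; see [GS]).** *A torus action on $M$ has a fixed point if $n$ is even, and an orbit of dimension at most one if $n$ is odd.*

**Theorem 1.5.**

*(1.5.1) ([Fr]) Two closed totally geodesic submanifolds intersect if their dimensions add up to at least $n$.*

*(1.5.2) ([Wi, Theorem 2.1]) The inclusion of a closed totally geodesic submanifold of codimension $k$ is $(n-2k+1)$-connected. It is $(n-2k+2)$-connected if the submanifold is fixed pointwise by a circle action on $M$.*

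**Theorem 1.6 ([GS]; see [Ga, Theorem 1.2] for equivariance).** *Let $M$ be simply connected.*

*(1.6.1) If a circle action has a fixed point component of codimension $2$, then $M$ is diffeomorphic to a sphere or a complex projective space.*

*(1.6.2) An action of a torus of rank $[\frac{n+1}2]$ is equivariantly diffeomorphic to a linear action on a sphere or a complex projective space.*

## 2. A Special Case of Theorem A

From here to the end of Section 5, $M$ and $T$ are as in Theorem A. We write $n=2m$ or $n=2m+1$, so that $m\ge4$. The first lemma will be used again in Section 4.

**Lemma 2.1.** *Let $N\subset M$ be a submanifold with acyclic complement whose normal bundle $\nu$ admits a complex structure. If $n=2m$ and $N\cong\mathbb CP^{m-1}$, then $M$ is homeomorphic to $\mathbb CP^m$. If $n=8$ and $N\cong S^4$, then $M$ is homeomorphic to $\mathbb HP^2$.*

*Proof.* Write $M=D(\nu)\cup W$, where $D(\nu)$ is a closed tubular neighborhood of $N$. The compact manifold $W$ is acyclic, so $\partial W$ is a homology sphere. By the Gysin sequence, the Euler class of $\nu$ generates $H^2(\mathbb CP^{m-1})$ or $H^4(S^4)$, respectively.

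In both cases a complex bundle of this rank is determined by its Euler class, and a diffeomorphism of $N$ interchanges the two generators. So $\nu$ is the complex or quaternionic Hopf bundle, and $\partial W=S^{n-1}$. By van Kampen's theorem $W$ is simply connected, hence a disk (Theorem 1.1). Thus $M$ is homeomorphic to the Thom space of the Hopf bundle. ∎

**Proposition 2.2.** *Theorem A holds if some element of $T$ has a fixed point component $N$ of codimension $2$.*

*Proof.* By (1.6.1) we may assume that $T$ acts on $N$ with finite kernel. The inclusion of $N$ is $(n-3)$-connected by (1.5.2). In particular $N$ is simply connected, and by (1.6.2) it is a sphere or a complex projective space.

If $N$ is a sphere, then $M$ is a homology sphere by Poincaré duality, and Theorem 1.1 applies.

Let $N=\mathbb CP^{m-1}$. The restriction $H^i(M)\to H^i(N)$ is onto for all $i$, because $H^*(N)$ is generated in degree $2$. It is injective for $i\le n-3$ by connectedness. It is also injective for $i=n-2$ and $i=n-1$, because $H^{n-2}(M)\cong H_2(M)\cong\mathbb Z$ and $H^{n-1}(M)=0$. Hence $H^i(M,N)=0$ for $i<n$, and $M-N$ is acyclic by duality. Since the normal bundle is an orientable plane bundle, Lemma 2.1 applies. ∎

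## 3. Faces in the Reduced Case

By Proposition 2.2, we assume in Sections 3–5 that

**(3.0)** no element of $T$ has a fixed point component of codimension $2$.

A *vertex* is an orbit of dimension at most $n-2m$. Vertices exist by Theorem 1.4. A *face* is a component of $M^H$ for a closed subgroup $H\ne1$ of $T$. Faces are closed, totally geodesic and $T$-invariant.

**Lemma 3.1.** *Let $x$ be a point of a vertex, with isotropy group $K$. Then the normal space $V$ of the vertex at $x$ can be identified with $\mathbb C^m$ so that $K$ is the group of diagonal matrices in $SU(m)$.*

*Proof.* The group $K$ has dimension at least $m-1$. It acts trivially on the orbit, hence faithfully on $V$, and $\dim V$ is $2m$ or $2m+1$. Choose a maximal torus $T^m\subset SO(V)$ containing the identity component $K^0$. By (3.0), $K$ meets each of the $m$ coordinate circles of $T^m$ trivially. So $\dim K=m-1$, and therefore $V=\mathbb C^m$.

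Now $K^0$ is the kernel of a character $z_1^{c_1}\cdots z_m^{c_m}$, and the condition on the coordinate circles says that every $c_i=\pm1$. After conjugating some coordinates, $K^0=\{z_1\cdots z_m=1\}$. Its weights are nonzero and distinct up to sign, so its centralizer in $O(V)$ is $T^m$. Thus $K\subset T^m$. Since $T^m$ is the product of $K^0$ and a coordinate circle, $K=K^0$. ∎

A face is determined by its tangent space at a point. So the faces through a vertex correspond, preserving inclusions, to the subspaces $V^H$ with $1\ne H\subset K$. These are exactly the coordinate subspaces of complex dimension at most $m-2$. The faces corresponding to dimension $1$ are called *edges*, and those corresponding to dimension $m-2$ are called *facets*. In particular:

**(3.1.1)** Each vertex lies on exactly $m$ edges, and any $m-2$ or fewer of them lie in a common facet.

**(3.1.2)** A facet has codimension $4$ in $M$, and the kernel of the $T$-action on it is a circle.

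**Lemma 3.2.**

*(3.2.1) Each facet is $S^{n-4}$ or $\mathbb CP^{m-2}$ with a linear action of maximal rank, and its inclusion in $M$ is $(n-6)$-connected.*

*(3.2.2) Every face lies in a facet and contains a vertex. The faces in a facet are the components of its coordinate subspheres, or its coordinate projective subspaces.*

*(3.2.3) Any two facets share a vertex.*

*(3.2.4) Any two vertices are joined by an edge.*

*Proof.* (3.2.1) The connectedness follows from (3.1.2) and (1.5.2). So a facet is simply connected. It carries an effective action of rank $[\frac{n-1}2]-1=[\frac{(n-4)+1}2]$, and (1.6.2) applies.

(3.2.2) Any face lies in a fixed point component $F$ of a single element $t\ne1$. Since $t$ preserves orientation, $F$ has even codimension. So $F$ contains a vertex (Theorem 1.4), and hence lies in a facet. The remaining assertions are read off from the linear action on the facet.

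(3.2.3) Since $2(n-4)\ge n$, two facets meet by (1.5.1). Their intersection is a union of faces.

(3.2.4) In a linear facet any two vertices are joined by an edge. Given vertices $u\neq v$, choose a facet through each, and let $w$ be a common vertex of these facets. If $w$ is $u$ or $v$, we are done. Otherwise there are edges $wu$ and $wv$. By (3.1.1) they lie in one facet, which then contains both $u$ and $v$. ∎

Each edge has exactly two vertices. A facet $S^{2m-4}$ has two vertices, joined by $m-2$ edges. A facet $S^{2m-3}$ or $\mathbb CP^{m-2}$ has $m-1$ vertices, and any two are joined by exactly one of its edges. Hence:

**(3.2.5)** A facet containing two edges with the same pair of vertices is a sphere and has no other vertex.

## 4. The Case of a Spherical Facet

In this section we prove the following part of Theorem A.

**Proposition 4.1.** *If some facet $N$ is a sphere, then $M$ is homeomorphic to $S^n$ or $\mathbb HP^2$.*

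We first determine the fixed point sets.

**Lemma 4.2.** *If some facet $N$ is a sphere, then one of the following holds.*

*(4.2.1) For every closed subgroup $H\ne1$, the set $M^H$ is empty or a sphere (possibly $S^0$).*

*(4.2.2) $n=8$, and $M^H-N$ is an open cell (possibly a point) for every closed subgroup $H\ne1$.*

*Proof.* Let $n$ be odd. Then all faces are odd-dimensional spheres. Two vertices fixed by $H$ lie in a common facet, and the fixed point set of $H$ in this facet is connected. Since every component of $M^H$ contains a vertex, (4.2.1) holds.

Let $n$ be even, and let $p,p'$ be the vertices of $N$. If there are no other vertices, then every face of positive dimension is a sphere containing both $p$ and $p'$. Again (4.2.1) holds.

Now suppose that $q$ is a third vertex. By (3.2.5), two edges of $N$ and an edge $pq$ cannot lie in one facet. So (3.1.1) forces $m=4$. Thus exactly two edges leave $N$ at each of $p$ and $p'$.

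Suppose that there is a fourth vertex $q'$. By (3.2.4), the two edges leaving $N$ at $p$ end at $q$ and $q'$, the same holds at $p'$, and there is no fifth vertex. The remaining two edges at $q$ must then both end at $q'$. They lie in a facet whose only vertices are $q$ and $q'$, contradicting (3.2.3).

So $q$ is the only vertex outside $N$, and its four edges are the four edges that leave $N$. A face not containing $q$ therefore has all its vertices and edges in $N$, and so lies in $N$. Consequently $M^H-N=F-N$, where $F$ is the component of $M^H$ through $q$, and $F\cap N$ is the union of the faces in $F$ that miss $q$. Thus $F-N$ is the point $q$, a sphere minus a point, or $\mathbb CP^2$ minus a line. This gives (4.2.2). ∎

*Proof of Proposition 4.1.* In case (4.2.1), let $A$ be a point of a vertex and $K$ its isotropy group. In case (4.2.2), let $A=N$ and $K=T$. In both cases $K$ is a torus of rank $m-1\ge3$. It acts on $X=M-A$, and $X^H$ is an open cell for every closed subgroup $H\neq1$ of $K$.

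Since $N=S^{n-4}$, (3.2.1) shows that $M$ and the pair $(M,A)$ are $(n-6)$-connected. By duality,
$$H_i(X)\cong H^{n-i}(M,A)=0\qquad\text{for } i\ge6.$$
Since $A$ has codimension at least $4$, we also have $\tilde H_i(X)\cong\tilde H_i(M)=0$ for $i\le2$. By Lemma 1.3, $X$ is acyclic.

In case (4.2.1), $M$ is therefore a homology sphere, and Theorem 1.1 applies. In case (4.2.2), the circle fixing $N$ gives its normal bundle a complex structure, and Lemma 2.1 applies. ∎

## 5. Proof of Theorem A

By Proposition 4.1, we may assume in this section that $n=2m$ and that every facet is $\mathbb CP^{m-2}$. By (3.1.1), (3.2.4) and (3.2.5), any two vertices are joined by exactly one edge. So there are exactly $m+1$ fixed points $p_0,\dots,p_m$, and $\chi(M)=m+1$.

**Lemma 5.1.** $m\ge5$.

*Proof.* Suppose that $m=4$. Let $N$ be a facet, $\iota$ the involution in the circle fixing $N$, and $q,q'$ the two vertices outside $N$. Some facet $\mathbb CP^2$ contains $q$ and $q'$. A linear involution of $\mathbb CP^2$ has at most one isolated fixed point, so we may assume that $q$ is not isolated in $M^\iota$.

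At $q$, the involution is then a diagonal matrix in $SU(4)$ other than $\pm1$, so it has exactly two entries $-1$. Hence the component of $M^\iota$ through $q$ is a facet. It is disjoint from the component $N$, contradicting (3.2.3). ∎

We write characters of $T$ additively, and $\mathbb C_a$ denotes the representation of weight $a$.

**Lemma 5.2.** *There are characters $a_0,\dots,a_m$, pairwise distinct modulo $2$, and an equivariant complex line bundle $L$ over $M$ such that*
$$L_{p_i}\cong\mathbb C_{-a_i},\qquad T_{p_i}M\cong\bigoplus_{j\ne i}\mathbb C_{a_j-a_i}\quad\text{(as real representations)}.$$

*Proof.* By (3.2.1) and Lemma 5.1, $H^2(M)$ restricts isomorphically to every facet. So a line bundle $L$ whose Chern class generates $H^2(M)\cong\mathbb Z$ has degree $\pm1$ on every edge. Lift the action to $L$, and let $-a_i$ be its weight at $p_i$.

For a line bundle of degree $\pm1$ over a rotating $2$-sphere, the weights at the poles differ by the rotation weight, up to sign. So the edge $p_ip_j$ has tangent weight $\pm(a_j-a_i)$. By Lemma 3.1 this weight is a coordinate character of the diagonal torus in $SU(m)$, which is not divisible by $2$. ∎

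Let $P$ be the projective space of $U=\mathbb C_{a_0}\oplus\dots\oplus\mathbb C_{a_m}$. Its fixed points are the coordinate points $e_0,\dots,e_m$.

**Lemma 5.3.** *There is a smooth equivariant map $f:M\to P$ such that each $e_i$ is a regular value and $f^{-1}(e_i)=\{p_i\}$.*

*Proof of Theorem A, assuming Lemma 5.3 and Theorem B.* The map $f$ has degree $\pm1$, so $f_*$ is onto in homology. Since $m\ge5$, every $i<m$ satisfies $i\le n-6$. For such $i$, (3.2.1) shows that $H_i(M)$ is a quotient of $H_i(\mathbb CP^{m-2})\cong H_i(P)$. Hence $H_i(M)\cong H_i(P)$ for $i<m$.

By Poincaré duality the same holds for $i>m$, and $H_m(M)$ is free. Since $\chi(M)=m+1$, we get $H_m(M)\cong H_m(P)$ as well. So the surjection $f_*$ is an isomorphism, and $f$ is a homotopy equivalence by Whitehead's theorem. By Theorem B, $M$ is homeomorphic to $\mathbb CP^m$. ∎

*Proof of Lemma 5.3.* Put $L_j=L\otimes\mathbb C_{a_j}$, so that $L\otimes U=L_0\oplus\dots\oplus L_m$. Near $p_i$, trivialize the $L_j$ equivariantly. By Lemma 5.2, $M$ has equivariant coordinates $z_j\in\mathbb C_{a_j-a_i}$ ($j\ne i$) there, and
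$$s_i=1,\qquad s_j=z_j\quad(j\ne i)$$
defines an invariant local section of $L\otimes U$. Let $\mathcal S$ be the space of smooth invariant sections $s=(s_0,\dots,s_m)$ over $M$ that have the same $1$-jet as this local section at each $p_i$. It is nonempty (use invariant cutoff functions), and it is a Baire space in the $C^\infty$ topology.

It suffices to find $s\in\mathcal S$ with at least two nonzero components at every non-fixed point. Indeed, $f=[s_0:\dots:s_m]$ is then defined everywhere and equivariant, $f^{-1}(e_i)=\{p_i\}$, and the $1$-jet at $p_i$ shows that $e_i$ is a regular value.

Let $x$ be a non-fixed point with isotropy group $H$, and let $F$ be the component of $M^H$ through $x$. Then $F$ is either $M$ or a face $\mathbb CP^k$. In both cases, if $\dim F=2k$, then $F$ contains $k+1$ fixed points $p_j$, $j\in J$.

For $j\in J$, the group $H$ acts trivially on $L_j|_F$, because it does so at $p_j$. By the slice theorem, $L_j$ has an invariant section $\sigma_j$ that is nonzero at $x$ and vanishes near all fixed points. Choose a small closed disk $D\subset F$ centered at $x$ and complementary to the orbit, on which no $\sigma_j$ vanishes. Then $T\cdot D$ is a neighborhood of $x$ in $F$. Since the orbit has positive dimension, $\dim D<2k$.

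Let $I\subset J$ have $k$ elements, and let $s\in\mathcal S$. The smooth map
$$(s_j/\sigma_j)_{j\in I}:D\to\mathbb C^k$$
has image of measure zero, so it misses arbitrarily small vectors $(c_j)$. The sections $s_j-c_j\sigma_j$, $j\in I$, then have no common zero on $D$. Thus the condition that the $s_j$, $j\in I$, have no common zero on $D$ is dense in $\mathcal S$, and it is clearly open. Imposing it for all $I$, we get an open dense set of sections having at least two nonzero components at each point of $T\cdot D$.

There are only finitely many $F$, so countably many sets $T\cdot D$ cover the non-fixed points. Baire's theorem gives the required $s$. ∎

## 6. Proof of Theorem B

This section is independent of Sections 2–5. Let $r$ be the rank of $T$, and consider the principal $T$-bundle
$$E=(S^{2m+1})^r\longrightarrow B=(\mathbb CP^m)^r.$$
The closed manifolds $M_T=E\times_TM$ and $P_T=E\times_TP$ fiber over $B$. Each fixed point $e_i$ of $P$ gives a copy $B_i=E\times_T\{e_i\}$ of $B$ in $P_T$. Let $Z$ be the disjoint union of $B_0,\dots,B_m$.

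**Lemma 6.1.** *For $R=\mathbb Z$ or $\mathbb Z_2$, we have $H^j(P_T,Z;R)=0$ for all even $j\le2m$.*

*Proof.* Since $Z$ has no odd cohomology, it suffices to show that $H^j(P_T;R)\to H^j(Z;R)$ is injective for $j\le2m$.

In these degrees $H^*(B;R)$ agrees with the integral domain $\Lambda=R[t_1,\dots,t_r]$. The characters $a_0,\dots,a_m$ define elements of degree $2$ in $\Lambda$, and these are distinct by hypothesis. Let $u$ be the Chern class of the tautological line bundle of the projective bundle $P_T\to B$. It restricts to $a_i$ on $B_i$.

By the Leray–Hirsch theorem, a class in $H^j(P_T;R)$ has the form $\phi(u)$, where $\phi$ is a polynomial over $\Lambda$ of degree at most $m$. Its restriction to $B_i$ is $\phi(a_i)$. If all these restrictions vanish, then $\phi$ has $m+1$ distinct roots in $\Lambda$, so $\phi=0$. ∎

*Proof of Theorem B.* The induced map $f_T:M_T\to P_T$ covers the identity of $B$ and is a homotopy equivalence on fibers. Hence it is a homotopy equivalence. Let $\eta:P_T\to G/Top$ be its normal invariant.

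The map $f_T$ is transverse to a fiber $P$, and over this fiber it is $f$. So $\eta|_P=\eta(f)$ by (1.2.2).

Since $e_i$ is a regular value of $f$ with one preimage, $f_T$ is also transverse to $B_i$, and $f_T^{-1}(B_i)\to B_i$ is a diffeomorphism. By (1.2.2) again, $\eta|_Z$ is null-homotopic.

The obstructions to extending a null-homotopy from $Z$ over the $2m$-skeleton of $P_T$ lie in the groups
$$H^j\bigl(P_T,Z;\pi_j(G/Top)\bigr),\qquad j\le2m.$$
They vanish for odd $j$ by (1.2.1), and for even $j$ by (1.2.1) and Lemma 6.1. So $\eta$ is null-homotopic on the $2m$-skeleton. Since $\dim P=2m$, the inclusion of the fiber is homotopic to a map into this skeleton. Therefore $\eta(f)$ is trivial, and $f$ is homotopic to a homeomorphism by (1.2.3). ∎
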